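\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\ff}{\mathsf{f}}

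\title{Stretched-exponential density of the bass notes\\ of arithmetic hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that each $\lambda\in\left(0,\frac14\right)$ lies within $\exp(-A^{c})$ of the bass note of an arithmetic hyperbolic surface of area at most $A$, for some $c=c(\lambda)>0$ and all large $A$.
\end{abstract}
{\footnotesize\tableofcontents}

\section{Introduction}

\begin{thm}\label{thm:main}
For $A>0$ put
\[
\mathsf{BASS}_A\eqdf\{\,\lambda_1(\Lambda\backslash\HH)\,:\,\Lambda<\PSL_2(\R)\text{ arithmetic},\ \mathrm{area}(\Lambda\backslash\HH)\le A\,\}.
\]
For every compact interval $I\subset\left(0,\frac14\right)$ there is $c>0$ such that, for all large $A$,
\[
\e_I(A)\eqdf\sup_{\lambda\in I}\mathrm{dist}(\lambda,\mathsf{BASS}_A)\le\exp(-A^{c}).
\]
The same bound holds if one allows only subgroups of $\PSL_2(\Z)$, or only closed surfaces.
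\end{thm}

The \emph{bass note} $\lambda_1(Y)$ of a connected finite-area surface $Y$ is the infimum of the non-zero spectrum of its Laplacian. Sarnak \cite{Sar} proposed to study which numbers arise in this way. The following points place Theorem \ref{thm:main} in context.

\underline{0.} Magee \cite{Mag} proved that the bass notes of arithmetic surfaces accumulate exactly on $\left[0,\frac14\right]$, using subgroups of $\PSL_2(\Z)$. Hide and Petri \cite{HP} proved the same for closed arithmetic surfaces. Both density statements amount to $\e_I(A)\to0$ for all $I$, in the respective class of surfaces.

\underline{1.} The best earlier rate known to us is $\e_I(A)\le A^{-c}$, which comes from Magee's continuity theorem \cite[Thm.~1.2]{Mag}. The theorem of Hide and Petri carries no rate. Theorem \ref{thm:main} reduces the area needed for accuracy $\e$ from a power of $1/\e$ to a power of $\log(1/\e)$. It also shows that $\mathsf{BASS}_A$ has $\gg\exp(A^c)$ distinct elements.

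\underline{2.} By Belolipetsky, Gelander, Lubotzky and Shalev \cite{BGLS}, there are $\exp(O(A\log A))$ conjugacy classes of arithmetic lattices of covolume at most $A$. So if $I$ has positive length then $\e_I(A)\ge\exp(-CA\log A)$, and Theorem \ref{thm:main} gives
\[
\log\log\frac{1}{\e_I(A)}\asymp\log A .
\]
The theorem is therefore sharp up to the value of $c$. We do not determine that value: our exponent is small and depends on $I$. We expect the counting bound to be close to the truth, but do not prove this.

Arithmeticity enters only through the fact that it passes to finite covers. Our main technical result holds over every base surface.

\begin{thm}\label{thm:covers}
Let $X$ be a connected orientable finite-area hyperbolic surface, and let $I$ be a compact subinterval of $\left(0,\min\left(\lambda_1(X),\frac14\right)\right)$. There are $c,\delta>0$ such that for all large $d$ and all $\lambda\in I$, some connected cover $Y\to X$ of degree at most $d$ satisfies
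\[
|\lambda_1(Y)-\lambda|\le\exp(-d^{c}),\qquad\lambda_2(Y)\ge\lambda+\delta .
\]
\end{thm}

\underline{Remark.} Covers of $X$ have $\lambda_1\le\lambda_1(X)$, and their bass notes do not accumulate above $\frac14$ \cite{Hub}. Hence the limit points of the bass notes of finite covers of $X$ form exactly the interval $\left[0,\min\left(\lambda_1(X),\frac14\right)\right]$. For closed $X$, Hide and Petri \cite[\S1]{HP} noted a version of this with $\lambda_1(X)$ replaced by the least bass note of a double cover of $X$.

The difficulty in Theorem \ref{thm:covers} is that $Y$ must be an expander, so it has no remote region in which a modification is exponentially weak. We find such regions after a Fourier transform along the fibres. We use covers with fibre $\F_q$, $q=2^k$, and affine monodromy. Their new spectrum is that of a line bundle over a ring of $q-1$ copies of the base, which we call layers. One layer carries an eigenvalue near $\lambda$, and the influence of the $j$th layer on it decays exponentially in $j$. The layers cannot be adjusted independently, as any change of monodromy affects half of them. However, we prove that each layer looks random given the limited information that the others transmit along the ring. This yields Fourier decay up to frequency $e^{cq}$, for a cover of degree polynomial in $q$.

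\subsection{Related works}

\textbf{Graphs.} The limit points of second eigenvalues of regular graphs were found by Alon and Wei \cite{AW}, and those of several eigenvalues by Dong and McKenzie \cite{DM}. Our biased random signs play the role of the percolation in \cite{DM}. The same mechanism produces the outlier in the censored block model \cite{SLKZ}. Unbiased signs were studied in \cite{BL,MOP}. We take from Bordenave and Collins \cite{BC} both their strong convergence theorem and the use of non-backtracking operators with operator coefficients.

\textbf{Surfaces.} Moving an eigenvalue by changing a line bundle along single edges is the idea of \cite{Mag}. Working over a planar infinite cover of large systole is the idea of \cite{HP}. For a version of this approach in dimension three see \cite{HPRT}, and for a survey see \cite{Pet}.

\textbf{Uniformity.} The iterated Cauchy--Schwarz inequality in \S\ref{sec:fourier} is the cylinder intersection bound of Babai, Nisan and Szegedy \cite{BNS}; compare Gowers \cite{Gow}.

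\subsection*{Notation}

We write $\lambda_0\le\lambda_1\le\cdots$ for the min--max values of the Laplacian. Positive constants $c,C$ may change from line to line. They, and all implied constants, depend only on $X$, $I$ and the choices made in \eqref{eq:standing}. The notation $o(1)$ refers to $n\to\infty$ and is uniform in $\lambda\in I$. We write $v\otimes w$ for the operator $u\mapsto\langle w,u\rangle v$.

\section{Set up}\label{sec:setup}

A \emph{cut system} on $X$ is a family of $g\ge2$ disjoint simple closed geodesics with connected complement. Cutting along it gives a surface $P$ with boundary curves $\partial_s$, indexed by $S=\{s_1^{\pm1},\dots,s_g^{\pm1}\}$. The curves $\partial_s$ and $\partial_{s^{-1}}$ come from the same geodesic, and we identify functions on them.

By a \emph{graph} $G$ we mean a set of vertices $x$, each with half-edges $(x,s)$ for $s\in S$, and a matching $h\mapsto\bar h$ that pairs half-edges labelled $s$ with half-edges labelled $s^{-1}$. Gluing copies of $P$ accordingly gives a cover $X_G\to X$. Let $\T$ be the cover given by the $2g$-regular tree. A choice of signs $\chi(e)=\pm1$ on the edges of $G$ gives a flat real line bundle over $X_G$.

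By Proposition \ref{prop:cut}, we may replace $X$ by a fixed finite cover and choose a cut system and a number $\mu_*$ so that
\begin{equation}\label{eq:standing}
\max I<\mu_*<\min\left(\lambda_1(X),\lambda_0(\T),\tfrac14\right).
\end{equation}
We assume this from now on. The energy $\mu$ always lies in $[0,\mu_*]$, and a \emph{solution} is a solution of $\Delta f=\mu f$. For finite $G$, the spectrum in this range is discrete.

\subsection{The non-backtracking operator}

Regard $P$ as one of the pieces of $\T$, and let $\T_s$ be the side of $\partial_s$ that contains $P$. Since $\mu<\lambda_0(\T)$, each smooth function $u$ on $\partial_s$ extends to a unique $H^1$ solution $H_su$ on $\T_s$. The Poisson operator $H_s$ is bounded from $L^2(\partial_s)$ to $L^2(\T_s)$ and depends smoothly on $\mu$. For $s'\ne s$ put $K_{s's}u\eqdf(H_su)|_{\partial_{s'}}$.

For a signed graph let $\cH=\bigoplus_{(x,s)}L^2(\partial_s)$, and define
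\[
(Ku)(x,s')=\sum_{s\ne s'}K_{s's}u(x,s),\qquad (Ju)(h)=\chi(h)u(\bar h),\qquad B\eqdf JK .
\]
We think of $u(h)$ as the wave entering a piece through $h$, and of $(Ku)(h)$ as the wave leaving through $h$. Let $f_u$ be the section equal to $\sum_sH_su(x,s)$ on the piece $x$.

A \emph{walk} $p$ of length $j$ passes through $j$ vertices in turn, and leaves each by a half-edge other than the one by which it entered. It determines a product $K_p$ of $j$ operators $K_{s's}$.

\begin{lem}\label{lem:K}
The following hold uniformly in $\mu$.
\begin{enumerate}
\item[(a)] The kernels of $K_{s's}$ and $\partial_\mu K_{s's}$ are continuous and $\asymp1$. For $p$ of length $j\ge1$, the kernel of $K_p$ is everywhere $\asymp\|K_p\|$, and $\|K_p\|\ge C^{-j}$.
\item[(b)] There is $\rho\in(\frac12,1)$ such that $\sum_p\|K_p\|^2\ll\rho^{2j}$, the sum being over the label sequences of walks of length $j$.
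\item[(c)] For each $M\ge1$ there is an orthogonal projection $\pi=\bigoplus_s\pi_s$ of rank $O(M)$ such that $\|K-\pi K\pi\|\ll e^{-M}$ at each vertex.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Dirichlet resolvent $(\Delta-\mu)^{-1}$ of $\T_s$ and the Poisson operator have positive kernels, and $\partial_\mu H_s=(\Delta-\mu)^{-1}H_s$. The first claim follows by compactness. Changing the arguments of the kernel of $K_p$ changes its two outer factors by bounded ratios, which gives the second.

(b) By (a) we may take $\mu=\mu_*$. By uniqueness, the values of $H_s1$ on the curves of $\T_s$ are the functions $K_p1$. Since $H_s1\in H^1$, the trace inequality and (a) show that $\sum\|K_p\|^2$, taken over walks of all lengths, is finite. So the sums in (b) tend to zero. They are submultiplicative in $j$, and hence decay exponentially.

(c) For $\|u\|\le1$, the function $K_{s's}u$ is the restriction of a bounded solution on a fixed collar of $\partial_{s'}$. It is thus uniformly real analytic, and its Fourier coefficients decay exponentially. So $K_{s's}$ is within $e^{-M}$ of an operator of rank $O(M)$. Let $\pi$ project onto the span of the ranges of these operators and of their adjoints.
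\end{proof}

Suppose the girth exceeds $2j+2$. Then distinct walks of length at most $j+1$ with a common start have distinct ends, so by (b)
\begin{equation}\label{eq:rows}
\text{each row and each column of $B^j$ and of $KB^j$ has norm}\ll\rho^j .
\end{equation}
Rows and columns are indexed by half-edges. This remains true if, in each factor, the signs are replaced by arbitrary weights in $[-1,1]$.

\begin{lem}\label{lem:ihara}
Consider a finite signed graph and its line bundle.
\begin{enumerate}
\item[(a)] Every eigensection $f$ with eigenvalue $\mu$ equals $f_u$ for some $u$ with $Bu=u$ and $\|u\|\asymp\|f\|$.
\item[(b)] If $u\neq0$ and $\|u-Bu\|\le\e\|u\|$ with $\e\le\frac12$, then the Laplacian has spectrum within $O(\e)$ of $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a solution on a collar of a curve of $\T$, with sides $\pm$. Near the curve, $f$ splits uniquely as $f_++f_-$, where $f_\pm$ continues to an $H^1$ solution on the whole $\pm$ side. To see this, take a cutoff $\phi$ equal to $1$ near the curve, and write $(\Delta-\mu)(\phi f)=g_++g_-$ with $g_\pm$ supported on the $\pm$ side. Then $f_\pm=(\Delta_\T-\mu)^{-1}g_\mp$ works. The splitting is unique because $\T$ has no non-zero $H^1$ solution. By elliptic regularity, the values of $f_\pm$ on the curve are bounded in terms of the $L^2$ norm of $f$ on the collar.

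(a) Let $u(x,s)$ be the boundary value of the part of $f$ that continues to the side of the piece $x$. Regard this piece as $P\subset\T$. Then $f-f_u$ continues across every boundary curve of $P$ to an $H^1$ solution on $\T$, so it vanishes. Hence the other part of $f$ at $(x,s)$ is $\sum_{s'\ne s}H_{s'}u(x,s')$. Viewed from the neighbouring piece, this says $u=JKu$.

(b) Put $y=u-Bu$. Let $\phi_s$ be a cutoff equal to $1$ near $\partial_s$ and supported in a collar. On the piece $x$ define $f=f_u-\sum_s\phi_sH_sy(x,s)$. Near the curve $(x,s)$ this is
\[
H_s(Bu)(x,s)+\sum_{s'\ne s}H_{s'}u(x,s').
\]
Each of these two terms is the continuation of the opposite term on the neighbouring piece. So $f$ is a smooth section, and the splitting gives $\|Bu\|\ll\|f\|$. Interior estimates give $\|(\Delta-\mu)f\|\ll\|y\|\ll\e\|f\|$.
\end{proof}

For the unsigned graph with one vertex, $B^2$ has a strictly positive kernel. By Jentzsch's theorem, $B$ has a simple, strictly dominant eigenvalue $r(\mu)$. It has positive continuous right and left eigenvectors $\bv,\bw$, which we take to be $\asymp1$ with $\langle\bw,\bv\rangle=1$. Lemma \ref{lem:K}(a) gives $r'(\mu)\asymp1$. Lemma \ref{lem:ihara}(a), applied to the constant function, gives $r(0)\ge1$. Thus
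\begin{equation}\label{eq:r}
1+c\le r(\lambda)\le C\qquad(\lambda\in I).
\end{equation}
We also write $\bv,\bw$ for their lifts to any graph.

\subsection{Affine covers and localization}

Let $q=2^k$ with $k\geq2$, and let $\omega$ generate $\F_q^\times$. The non-trivial characters of $\F_q$ are
\[
\psi_i(z)=(-1)^{\Tr(\omega^iz)},\qquad i\in\Z/(q-1)\Z .
\]
A function $b$ from the edges of $G$ to $\F_q$ defines a cover $Y_b\to X_G$ with fibre $\F_q$, in which crossing $e$ adds $b(e)$. The spectrum of $Y_b$ is the union of the spectra of $X_G$ and of the line bundles $\chi_i\eqdf\psi_i\circ b$. We call $(G,\chi_i)$ the $i$th \emph{layer}, and write $B_i=J_iK$ for its operator.

\begin{lem}\label{lem:ims}
Let $Y$ be a finite cover of $X$. Let $G'$ be a finite graph, $Y'$ a finite cover of $X_{G'}$, and $D$ a set of vertices of $G'$. Suppose that the part of $Y'$ not lying over $D$ embeds isometrically in $Y$. Suppose also that each component of the $a$-neighbourhood of $D$ is a tree, possibly with loops attached at mutual distances at least $a$. Then for all $j$
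\[
\lambda_j(Y')\ge\min(\lambda_j(Y),\lambda_0(\T))-O(a^{-2}).
\]
\end{lem}

\begin{proof}
For $\phi_1^2+\phi_2^2=1$, the IMS formula \cite[Thm.~3.2]{CFKS} reads
\[
\int|\nabla f|^2=\sum_{i}\int|\nabla(\phi_if)|^2-\sum_i\int|\nabla\phi_i|^2f^2 .
\]
Take $\phi_1$ equal to $1$ over $D$ and supported over its $a$-neighbourhood, with $|\nabla\phi_i|\ll1/a$. Then $\phi_2f$ is a function on $Y$. By min--max, it suffices to show that $\phi_1f$ has Rayleigh quotient at least $\lambda_0(\T)-O(a^{-2})$.

Taking $\ell^2$ norms along the fibres gives a function on $X_{G'}$ with no larger quotient. A second localization reduces to a function supported over a tree with at most one loop, that is, a function on $\T$ or on some $\langle s\rangle\backslash\T$. In the second case, lift it to the infinite cyclic cover $\T$ and cut off slowly. In both cases the quotient is at least $\lambda_0(\T)$.
\end{proof}

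\section{Probabilistic input}\label{sec:input}

For large $n$, Proposition \ref{prop:base} provides a graph $G$ with $n$ vertices and girth $\gg\log n$. The powers of its unsigned operator $B_G$ decay exponentially on the orthogonal complement of the vectors lifted from one vertex. By Lemma \ref{lem:ihara}(a), $\lambda_1(X_G)>\mu_*$. After increasing $\rho<1$ we also have
\begin{equation}\label{eq:mix}
B_G^j=r(\mu)^j\left(\Pi+O(\rho^j)\right),\qquad\Pi\eqdf\tfrac1n\,\bv\otimes\bw .
\end{equation}

Fix $\lambda\in I$, a power of two $q\le n$, and a small constant $\kappa>0$. We will find $b$, and vectors $v,w$ in layer $0$, with the following four properties. All operators in them are taken at $\mu=\lambda$, and $Q\eqdf\frac1nv\otimes w$.

\begin{description}
\item[Spectral gap] $\lambda_2(Y_b)\ge\lambda+2\delta-o(1)$, for a constant $\delta>0$.
\item[Resolvents] We have $\|v\|,\|w\|\le n^{1/2+o(1)}$. The operators
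\[
\cR_0\eqdf(1-B_0+Q)^{-1},\qquad\cR_i\eqdf(1-B_i)^{-1}\quad(i\ne0)
\]
exist and have norm at most $n^{o(1)}$.
\item[Resonance] $F_0\eqdf\frac1n\langle w,\cR_0v\rangle=1+O(n^{-c_1})$, for a constant $c_1\in(0,1)$.
\item[Good edges] Put $v^\sharp\eqdf K\cR_0v$ and $w^\sharp\eqdf\cR_0^*w$. There is $L_0\in[1,C]$ such that, for each generator and each value of $\chi_0$, there are $\gg n$ edges with that label and sign both of whose half-edges satisfy
\begin{equation}\label{eq:good}
\|v^\sharp(h)-L_0(K\bv)(h)\|+\|w^\sharp(h)-L_0\bw(h)\|\le\kappa+o(1).
\end{equation}
\end{description}

We call these edges \emph{good}. Since $\kappa$ is small, a good edge $e=\{h,\bar h\}$ satisfies
\begin{equation}\label{eq:beta}
\beta_e\eqdf\langle w^\sharp(h),v^\sharp(\bar h)\rangle+\langle w^\sharp(\bar h),v^\sharp(h)\rangle\asymp1 .
\end{equation}

\section{Probabilistic spectral gap}\label{sec:gap}

Choose the $b(e)$ independently, with
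\[
\mathbb{P}[b(e)=z]=\frac1q\left(1+\frac{\psi_0(z)}{r(\lambda)}\right).
\]
Within each layer the signs are independent. Their mean $m$ is $1/r(\lambda)$ in layer $0$, and $0$ in all other layers. We show that the four properties hold with probability tending to one.

Let $a=\lfloor c_0\log n\rfloor$ and $\ell=3a$. We take $c_0$ so small that the girth exceeds $2\ell+2$, and that each quantity of the form $C^\ell$ below is at most $n^{1/10}$. For $\mu\le\lambda+2\delta$ put $\tau=mr(\mu)$ and $\tau_+=\max(1,\tau)$. As $\tau_+\le1+C\delta$, we can fix $\delta$ so that $\lambda+2\delta\le\mu_*$ and $\rho\tau_+^6\le\rho^{1/2}$.

\begin{lem}\label{lem:random}
In any one layer, with probability $1-O(n^{-2})$, for all $\mu\le\lambda+2\delta$ and $j\le\ell$,
\begin{align}
\|B^j\|&\le n^{o(1)}\tau_+^j,\label{eq:powers}\\
\|B^{3a}-\tau^aB^a\Pi B^a\|&\le n^{o(1)}\rho^a\tau_+^{3a},\label{eq:rankone}\\
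\tfrac1n\langle\bw,B^j\bv\rangle&=\tau^j+O(n^{-1/4}).\label{eq:scalar}
\end{align}
\end{lem}

\begin{proof}
Fix $\mu$. Let $p=2\lceil\log n\rceil$, and write $\|\cdot\|_p$ for the $L^p$ norm of the operator norm. Put $\bar B=\E B=mB_G$. We allow $J$ to be replaced by zero on an arbitrary fixed set of \emph{deleted} edges. By \eqref{eq:mix} and positivity, $\|\bar B^j\|\ll\tau_+^j$ whatever is deleted. Let $\mathsf M(j)\geq1$ be the maximum of $\tau_+^{-i}\|B^i\|_p$ over all $i\le j$ and all deleted sets.

For $i+i'<j\le\ell$ consider
\[
\mathsf N=B^i\,(B-\bar B)\,\bar B^{\,j-i-i'-1}\,B^{i'},
\]
or the same product with its two middle factors exchanged. We claim that
\begin{equation}\label{eq:noise}
\|\mathsf N\|_p\ll\ell^{2}\rho^{\min(i,i')}\tau_+^j\,\mathsf M(\max(i,i')).
\end{equation}
Write $\mathsf N=U(J-\E J)V$. Let $D$ be an auxiliary random set containing each edge independently with probability $1/\ell$. Let $U_D,V_D$ be $U,V$ with $D$ also deleted. Every walk contributing to $\mathsf N$ crosses $j$ distinct edges, so
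\[
\E_D\left[U_D\,1_D(J-\E J)\,V_D\right]=\ell^{-1}(1-\ell^{-1})^{j-1}\,\mathsf N .
\]
Condition on $D$ and on the signs outside $D$. Separating the two orientations of each edge, the operator in brackets becomes a sum of two series $\sum_{e\in D}(\chi(e)-m)Z_e$. Here $Z_e$ is a column of $U_D$ composed with a row of $V_D$, and distinct edges use distinct columns and distinct rows. By \eqref{eq:rows},
\[
\Big\|\sum Z_eZ_e^*\Big\|^{1/2}\ll\rho^{i'}\|U_D\|,\qquad\Big\|\sum Z_e^*Z_e\Big\|^{1/2}\ll\rho^{i}\|V_D\| .
\]
The non-commutative Khintchine inequality \cite{LP,Buc} states that, for independent uniform signs $\epsilon_e$ and the Schatten norm $S_p$,
\[
\Big(\E\Big\|\sum\epsilon_eZ_e\Big\|_{S_p}^p\Big)^{1/p}\ll\sqrt p\,\max\Big(\Big\|\Big(\sum Z_eZ_e^*\Big)^{1/2}\Big\|_{S_p},\Big\|\Big(\sum Z_e^*Z_e\Big)^{1/2}\Big\|_{S_p}\Big).
\]
By symmetrization and contraction it applies to the variables $\chi(e)-m$. Each operator $W$ on the right has Hilbert--Schmidt norm $n^{O(1)}$, so
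\[
\|W\|_{S_p}\le\|W\|^{1-2/p}\|W\|_{S_2}^{2/p}\ll\|W\|+n^{-1}.
\]
Taking the $L^p$ norm over the remaining signs and averaging over $D$ proves \eqref{eq:noise}.

Now replace the factors of $B^j$ by $\bar B$ one at a time, starting in the middle and moving outwards on the two sides alternately. Each replacement changes the product by an operator $\mathsf N$ with $i,i'\le\lceil j/2\rceil$. Hence $\mathsf M(j)\ll\ell^3\mathsf M(\lceil j/2\rceil)$, and so $\mathsf M(\ell)\le\ell^{O(\log\ell)}=n^{o(1)}$. This is \eqref{eq:powers} in $L^p$. For $j=3a$, stop when $a$ random factors remain on each side. This gives
\[
\|B^{3a}-B^a\bar B^aB^a\|_p\le n^{o(1)}\rho^a\tau_+^{3a}.
\]
By Markov's inequality both bounds hold, up to a constant factor, with probability $1-n^{-10}$. Together with \eqref{eq:mix} they give \eqref{eq:rankone}.

The left side of \eqref{eq:scalar} has mean $\tau^j$, and a single sign affects it by at most $C^\ell/n$. So \eqref{eq:scalar} holds with probability $1-n^{-10}$, by Azuma's inequality. Finally, all the quantities involved have $\mu$-derivative $O(n)$, so a union bound over $j$ and over a net of $n^3$ energies completes the proof.
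\end{proof}

We may assume that Lemma \ref{lem:random} holds in all layers at once. For $i\ne0$ it gives $\|B_i^{3a}\|=o(1)$. So these layers have no eigenvalue up to $\lambda+2\delta$, and $\|\cR_i\|\le n^{o(1)}$. For the rest of the section $B=B_0$.

\underline{Resolvents and Resonance.} Take $\mu=\lambda$, so that $\tau=1$, and define
\[
v\eqdf B^a\bv,\qquad w\eqdf(B^*)^a\bw .
\]
These have norm at most $n^{1/2+o(1)}$. By \eqref{eq:rankone}, $B^{3a}=Q+O(n^{-c})$, and so $BQ-QB=O(n^{-c})$. Apply this to $v$, apply its adjoint to $w$, and use \eqref{eq:scalar} with $j=2a$ and $j=2a+1$. The result is
\[
\|Bv-v\|,\ \|B^*w-w\|\ll n^{1/2-c}.
\]
Therefore $Q^2$, $QB$ and $B^jQ$ for $j\le3a$ all equal $Q+O(n^{-c})$. It follows that
\[
\Big(1+\sum_{j=1}^{3a-1}(B^j-Q)\Big)(1-B+Q)=1+Q-B^{3a}+O(n^{-c})=1+O(n^{-c}).
\]
As $B-Q$ is compact, $\cR_0$ exists and has norm at most $n^{o(1)}$. Moreover
\begin{equation}\label{eq:close}
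\|\cR_0v-v\|,\ \|\cR_0^*w-w\|\ll n^{1/2-c},
\end{equation}
and hence $F_0=1+O(n^{-c})$.

\underline{Spectral gap.} Suppose layer $0$ has an eigenvalue $\mu\le\lambda+2\delta$. Let $u=Bu$ be a corresponding unit vector at energy $\mu$. The operator $Q'=\tau^aB^a\Pi B^a$ has rank at most one, and by \eqref{eq:scalar} its trace is $\tau^{3a}+O(n^{-c})$. By \eqref{eq:rankone}, $\|Q'u\|\ge\frac12$. So
\[
|1-\mathrm{tr}\,Q'|\le2\|Q'(u-Q'u)\|\le n^{o(1)}\rho^a\tau_+^{6a}\ll n^{-c}.
\]
Hence $\tau=1+O(n^{-c})$, that is, $\mu=\lambda+O(n^{-c})$.

Suppose there were two orthonormal eigensections $f_1,f_2$ in this range, with vectors $u_1,u_2$ from Lemma \ref{lem:ihara}(a). Choose $\alpha_1^2+\alpha_2^2=1$ so that $u=\alpha_1u_1+\alpha_2u_2$ is orthogonal to $w$. At energy $\lambda$ we have $(1-B+Q)u=O(n^{-c})$, so $\|u\|=o(1)$. But $f_u$, formed at energy $\lambda$, is within $O(n^{-c})$ of the unit vector $\alpha_1f_1+\alpha_2f_2$. This is a contradiction. So $Y_b$ has at most two eigenvalues up to $\lambda+2\delta$, including $0$.

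\underline{Good edges.} The functions $(Kv)(h)$ and $w(h)$ depend only on the signs in the tree of depth $a$ behind $h$, that is, on the side of $h$ away from $\bar h$. Condition on all signs down to a constant depth $R_0$ being $+1$. With $L_0=r(\lambda)^{R_0}$ we then have
\[
(Kv)(h)=L_0(K\bv)(h)+\sum_{j=R_0+1}^{a}\left(KB^{j-1}(B-\bar B)\bv\right)(h).
\]
In the $j$th term, each walk carries the centred sign of its own edge at depth $j$. So the walks give orthogonal contributions, and by Lemma \ref{lem:K}(b) the term has mean square $O(\rho^{2j})$. The same computation applies to $w(h)$.

Choose $R_0$ large in terms of $\kappa$. The trees behind $h$ and $\bar h$ are disjoint and avoid the edge $\{h,\bar h\}$. So, by \eqref{eq:r}, a given edge has a prescribed sign and satisfies \eqref{eq:good}, with $Kv,w$ in place of $v^\sharp,w^\sharp$, with probability $\gg1$. Each such event is independent of all but $O(n^{1/2})$ of the others. By Chebyshev's inequality, $\gg n$ of them occur for each label and sign. By \eqref{eq:close}, passing to $v^\sharp,w^\sharp$ loses only $o(n)$ edges.

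\section{Coarse tuning}\label{sec:coarse}

Choose $a_1\asymp\log n$, with $a_1\le a$, so that balls of radius $4a_1$ in $G$ contain at most $n^{c_1/2}$ edges. Call a set $E$ \emph{sparse} if it consists of $O(n^{1-c_1})$ good edges at mutual distances at least $3a_1$. Sparse sets with prescribed labels and signs can be chosen greedily. Let $1_E$ be the projection onto the half-edges of $E$.

\begin{lem}\label{lem:return}
There is $c_2>0$ such that, for any $b,v,w$ with the properties of \S\ref{sec:input}, any sparse $E$ and any $i$, the operator $\cE_i\eqdf1_EK\cR_i1_E$ has norm at most $\eta\eqdf n^{-c_2}$.
\end{lem}

\begin{proof}
For $j\le a_1$, the rows of $1_EKB_i^j$ have disjoint supports, and these supports avoid $E$. Thus $\|1_EKB_i^j\|\ll\rho^j$ and $1_EKB_i^j1_E=0$. The identity
\[
\cR_0=B_0^{a_1}\cR_0+\sum_{j<a_1}B_0^j(1-Q\cR_0)
\]
now gives
\[
\|\cE_0\|\ll\rho^{a_1}\|\cR_0\|+\tfrac1n\|v\|\,\|1_Ew^\sharp\|\le n^{o(1)}\big(\rho^{a_1}+\sqrt{|E|/n}\,\big).
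\]
For $i\ne0$ the same argument applies without $Q$.
\end{proof}

To \emph{flip} an edge $e$ is to add to $b(e)$ a fixed element of trace $1$. This reverses $\chi_0(e)$.

\begin{prop}\label{prop:coarse}
The properties of \S\ref{sec:input} can be achieved with $F_0=1+O(1/n)$.
\end{prop}

\begin{proof}
Keep $v,w$ fixed and flip the edges of a sparse set $E$. This replaces $J_i$ by $J_i+D_i$, where $D_i=1_ED_i1_E$ has norm at most $2$. The new resolvents are
\[
\cR_i+\cR_iD_i(1-\cE_iD_i)^{-1}1_EK\cR_i ,
\]
so \textbf{Resolvents} persists. The vectors $v^\sharp,w^\sharp$ move by at most $n^{o(1)}\sqrt{|E|}=o(\sqrt n)$, so \textbf{Good edges} persists. \textbf{Spectral gap} persists by Lemma \ref{lem:ims}. Since $D_0=-2J_01_E$, the number $F_0$ changes by
\[
-\frac2n\sum_{e\in E}\chi_0(e)\beta_e+O\left(\frac{\eta|E|}n\right).
\]
By \eqref{eq:beta}, we can choose $O(n|F_0-1|)$ edges of one sign so that the main term is $1-F_0+O(1/n)$. The error $|F_0-1|$ is then replaced by $O(\eta|F_0-1|+1/n)$. A bounded number of such rounds proves the proposition.
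\end{proof}

We fix such $b,v,w$ from now on.

\section{Joining the layers into a ring}\label{sec:ring}

Take $q\asymp n^{\epsilon}$. Every exponent $C$ in a bound $q^C$ below is independent of $\epsilon$. We choose the constant $\epsilon>0$ last, so small that each quantity $\eta q^C$ that occurs tends to zero and that all the sparse sets we need exist.

\subsection{The construction}

Write $s=s_1$ and $t=s_2$, and put $N=q^{10}$. We build a finite graph $\cA$, with some half-edges left unmatched, from three parts.

\underline{The root.} This is a vertex $o$ with a loop labelled $s$. Its other half-edges are called \emph{side} half-edges.

\underline{The switch tree.} Take $R=\lceil C\log q\rceil$ with $N^3\rho^{2R}\le1$. There are at least $3^{R-1}$ reduced words of length $R$ that start with $t$. Extend each to a reduced word of length $2R$ that ends in $t^{\pm1}$. Each word describes a path from $o$. The operators of the outward and the inward walk along the interior of this path have norms in $[C^{-R},C]$. Sort the words into $O(R^2)$ dyadic classes by these two norms, and choose $N$ words from one class. Attach the union of their paths to $o$.

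At the end of each path place a loop labelled $s$. We call these loops \emph{switches} and index them by $e\in\{1,\ldots,N\}$. They are at distance at least $2R$ from $o$ and from each other. Let $\alpha$ be the product of the two norms for one chosen word. Then
\begin{equation}\label{eq:alpha}
q^{-C}\le\alpha\ll\rho^{4R}\le N^{-6}.
\end{equation}

\underline{The lens.} This is the full tree of depth $R_1$, attached at $(o,t^{-1})$. Its purpose is to amplify the wave arriving at $o$. By \eqref{eq:r} we can take $R_1\ll\log q$ so that $L\eqdf r(\lambda)^{R_1}$ satisfies $L^2\alpha\ge1$. In particular $L\gg N^3$.

\medskip
The graph $\cA$ has at most $q^C$ vertices. For each generator, it has as many unmatched half-edges with that label as with the inverse label. Choose a sparse set $E=E_\cA\sqcup E_+\sqcup E_-$ in $G$. Cut the edges of $E_\cA$ and match their halves with the unmatched half-edges of $\cA$, forming a graph $G'$. The sets $E_\pm$ are ordered lists of $q^{C_1+1}$ edges with $\chi_0=\pm1$, where $C_1$ is fixed below.

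For an integer $|\nu|\le q^{C_1+1}$ and for $\zeta\in\F_q^N$, define a cover $Y(\nu,\zeta)\to X_{G'}$ with fibre $\F_q$ by the following monodromy.
\begin{itemize}
\item On the remaining edges of $G$ translate by $b$, after flipping the first $\nu$ edges of $E_-$ if $\nu>0$, or the first $|\nu|$ edges of $E_+$ if $\nu<0$.
\item On the switch $e$ translate by $\zeta_e$.
\item On the loop at $o$ multiply by $\omega$.
\item On all other edges use the identity.
\end{itemize}
Lemma \ref{lem:ims}, applied with radius $R\le a_1$, and \textbf{Spectral gap} give
\begin{equation}\label{eq:finalgap}
\lambda_2(Y(\nu,\zeta))\ge\lambda+\delta\qquad\text{for all }\nu,\zeta .
\end{equation}

We have $\psi_i(\omega z)=\psi_{i+1}(z)$. So on the span of the non-trivial characters, the operator $B$ of $Y(\nu,\zeta)$ is the operator $B_Z$ of the following signed graph $Z$. Take one copy of $G'$ for each layer $i$, with signs given by $\psi_i$, and replace the loops at the roots $o_i$ by a cycle through all the $o_i$ in order. The switches in layer $i$ have signs
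\[
\sigma^i\eqdf(\psi_i(\zeta_e))_{e}\in\{\pm1\}^N .
\]

\subsection{Reduction to the ring}

Regard $v,w$ as vectors on layer $0$ of $Z$. At energy $\lambda$ consider the equations
\begin{equation}\label{eq:system}
u=B_Zu+(1-F)v,\qquad F=\tfrac1n\langle w,u\rangle ,
\end{equation}
and put $\Xi\eqdf n(F-1)$. Our aim is to make $\Xi$ very small. We solve \eqref{eq:system} by eliminating unknowns, and each step is reversible.

For a scalar or operator valued function $\Phi(\sigma)=\sum_W\Phi_W\prod_{e\in W}\sigma_e$ on $\{\pm1\}^N$, let $\|\Phi\|_*=\sum_W\|\Phi_W\|$. This norm is submultiplicative and dominates the supremum norm. We write $O_*$ for bounds in it.

Let $x_i$ and $x_i'$ be the waves leaving and entering $o_i$ through its side half-edges.

\begin{lem}\label{lem:side}
Away from the roots, the equations \eqref{eq:system} reduce to
\[
x_i'=\Sigma_ix_i+\delta_{i0}\sv,\qquad\Xi=\ff+\langle\sw,x_0\rangle .
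\]
For fixed $\nu$, the operator $\Sigma_i$ is a function of $\sigma^i$, and $\ff,\sv,\sw$ are functions of $\sigma^0$. Moreover:
\begin{enumerate}
\item[(a)] $\Sigma_i(\sigma)=\sum_e(\Sigma^{\rm ev}_e+\sigma_e\Sigma^{\rm odd}_e)+O_*(\alpha)$. Here $\Sigma^{\rm ev}_e$ and $\Sigma^{\rm odd}_e$ involve only the half-edge $t$, and have kernels $\asymp\alpha$.
\item[(b)] Each of $\sv,\sw$ is within $o(L)$ of a function that is supported on the half-edge $t^{-1}$ and is pointwise $\asymp L$.
\item[(c)] There are numbers $d_\nu$, with $d_0=0$ and $d_{\nu+1}-d_\nu\asymp1$, such that $\Sigma_i,\sv,\sw$ and $\ff-d_\nu$ are independent of $\nu$ up to errors $O(\eta q^C)$. Also $\ff-d_\nu\ll N|E_\cA|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
In layer $i$, let $y=1_EKu$ and $z=1_EB_Zu$. On the copy of $G$, equation \eqref{eq:system} says that $u=\cR_i(\delta_{i0}v+z-J_iy)$. Hence
\begin{equation}\label{eq:env}
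y=\delta_{i0}1_Ev^\sharp+\cE_i(z-J_iy),
\end{equation}
and, with $y,z$ taken in layer $0$,
\begin{equation}\label{eq:Xienv}
\Xi=n(F_0-1)+\langle w^\sharp,z-J_0y\rangle .
\end{equation}

The equations on $\cA\setminus\{o\}$ and on $E_\pm$ give $(z,x_i')=\mathcal S_i(y,x_i)$. Here $\mathcal S_i$ is the signed sum of $K_p$ over the walks in $\cA\setminus\{o\}$ between the relevant half-edges, together with the direct connections. To bound this sum, cut each walk at its visits to the switches. A visit consists of any number of turns around one loop, and contributes $O_*(1)$ by Lemma \ref{lem:K}(b). Between visits the walk follows the unique path in a tree. Consecutive visits are at distinct switches, so each visit after the first contributes a factor $O(N\rho^{2R})$, including the choice of switch. Thus every block of $\mathcal S_i$ is $O_*(N)$, and $\|\mathcal S_i\|_*\le q^C$.

We can therefore solve \eqref{eq:env} for $y$ by a Neumann series. This proves the reduction. It also shows that setting $\cE_i=0$ changes $\Sigma_i,\sv,\sw,\ff$ by only $O_*(\eta q^C)$, which is $o(\alpha)$. So it suffices to prove (a)--(c) with $\cE_i=0$, that is, with $y=\delta_{i0}1_Ev^\sharp$.

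(a) A walk from $o$ back to $o$ must visit a switch. Those with a single visit, at $e$, give $\Sigma_e^{\rm ev}+\sigma_e\Sigma_e^{\rm odd}$, according to the parity of the number of turns. By Lemma \ref{lem:K} the kernels are $\asymp\alpha$. The remaining walks contribute $O_*(N\alpha\cdot N\rho^{2R})=O_*(\alpha)$.

(b) By \eqref{eq:good}, the wave entering each outer half-edge of the lens is $L_0r(\lambda)\bv+O(\kappa)$ in $L^2$. After one application of $K$, this error becomes a pointwise relative error $O(\kappa)$. Positivity preserves that bound at all later steps. Each step towards $o$ multiplies $\bv$ by $r(\lambda)$, so the wave reaching $o$ is pointwise $\asymp L$. The waves reaching $o$ through its other side half-edges come from $O(NR)$ sources, and so have norm $O(N^2R)=o(L)$. The argument for $\sw$ is the adjoint one.

(c) The parameter $\nu$ now appears only in \eqref{eq:Xienv}, where each flipped edge contributes $-2\chi_0(e)\beta_e$. Let $d_\nu$ be the sum of these contributions. The last bound follows from Proposition \ref{prop:coarse} and the bound on the blocks of $\mathcal S_0$.
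\end{proof}

The equations on the ring give $x=Ux'$, where $U_{ji}$ is the sum over the walks along the ring from $o_i$ to $o_j$. Such a walk never changes direction. Let $\rho_\pm$ be the leading eigenvalues of the two operators $K_{s,s^{-1}}$ and $K_{s^{-1},s}$, where $\rho_+$ belongs to the direction of increasing index. By Lemma \ref{lem:K}, $c\le\rho_\pm\le\rho$. Write $[d]\in\{0,\dots,q-2\}$ for the residue of $d$ modulo $q-1$, and put
\[
\gamma(d)\eqdf\rho_+^{[d]}+\rho_-^{[-d]} .
\]
Then
\begin{equation}\label{eq:gamma}
\|U_{ji}\|\ll\gamma(j-i),\qquad\gamma(d)\gamma(d')\ll\gamma(d+d') .
\end{equation}
For $j\ne i$, the kernel of $U_{ji}$ between any two side half-edges is $\asymp\gamma(j-i)$. We have $\|U\|\ll1$, while $\Sigma=\bigoplus_i\Sigma_i$ has norm $O(N\alpha)=o(1)$. So \eqref{eq:system} has a solution, and
\begin{equation}\label{eq:Xi}
\Xi=\ff+\langle\sw,U(1-\Sigma U)^{-1}\sv\rangle .
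\end{equation}

It follows that $|\Xi-d_\nu|\le q^{C_1}$, for an integer $C_1$ that does not depend on the size of $E_\pm$. This fixes $C_1$. By Lemma \ref{lem:side}(c), $\Xi(\nu,\zeta)=\Xi(0,\zeta)+d_\nu+o(1)$. So for every $\zeta$ there is some $\nu$ with $|\Xi|\le C$. By the pigeonhole principle we can fix one value of $\nu$ such that, for $\zeta$ uniform in $\F_q^N$,
\begin{equation}\label{eq:mass}
\mathbb P\big[\,|\Xi|\le C\,\big]\ge q^{-C}.
\end{equation}

\section{Fourier decay}\label{sec:fourier}

Put $\Theta\eqdf\rho^{-q/2}$.

\begin{prop}\label{prop:decay}
For $1\le|\theta|\le\Theta$ we have $|\E\,e^{\ii\theta\Xi}|\le e^{-q^2/2}$.
\end{prop}

The signs $\sigma^j$ in one layer are determined by those in the other layers. The next lemma is our substitute for independence.

\begin{lem}\label{lem:bns}
Fix a layer $j$, real numbers $\vartheta_e$, and $W\subseteq\{1,\ldots,N\}$. Put
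\[
\phi(\sigma)=\exp\Big(\ii\sum_e\vartheta_e\sigma_e\Big)\prod_{e\in W}\sigma_e .
\]
Then for any functions $g_i$ bounded by $1$,
\[
\Big|\E\Big[\phi(\sigma^j)\prod_{i\ne j}g_i(\sigma^i)\Big]\Big|\le\exp\Big(-q^{-2}\sum_e(1-\cos q\vartheta_e)\Big).
\]
\end{lem}

\begin{proof}
Choose a basis $z_1,\dots,z_k$ of $\F_q$ over $\F_2$ with $\psi_j(z_l)=-1$ for all $l$. Write $\zeta=\sum_lz_l\xi_l$, with $\xi_l\in\F_2^N$ independent and uniform. Then $\sigma^j=(-1)^{\xi_1+\dots+\xi_k}$. For $i\ne j$ there is an $l$ with $\psi_i(z_l)=1$, and then $g_i(\sigma^i)$ does not depend on $\xi_l$.

Apply the Cauchy--Schwarz inequality once for each $l$. The $l$th application duplicates $\xi_l$ and removes the factors that do not depend on it. This bounds the $2^k$th power of the left side by
\[
\E\prod_{\epsilon\in\{0,1\}^k}\phi\big((-1)^{\xi_1^{\epsilon_1}+\dots+\xi_k^{\epsilon_k}}\big)^{(-1)^{|\epsilon|}},
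\]
where all the $\xi_l^0,\xi_l^1$ are independent. The factor $\prod_{e\in W}\sigma_e$ cancels, as $k\ge2$. What remains factors over $e$, and the factor for $e$ is
\[
\E\exp\Big(\ii\vartheta_e\prod_{l=1}^k\big((-1)^{\xi^0_{l,e}}-(-1)^{\xi^1_{l,e}}\big)\Big)=1-\frac{1-\cos q\vartheta_e}{q}.
\]
Indeed, the inner product equals $\pm q$ with probability $1/(2q)$ each, and is zero otherwise. Taking $q$th roots finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Formula \eqref{eq:Xi} defines $\Xi$ for every tuple $(\sigma^i)_i$, whether or not it comes from some $\zeta$.

\underline{Choosing a layer.} Put $\mathsf g_j=L^2\alpha\,\gamma(j)\gamma(-j)$. Then $\mathsf g_1\gg1$, $\mathsf g_{j+1}\gg \mathsf g_j$, and $\mathsf g_{q/2}\le q^C\rho^{q}$. So there is $1\le j\le q/2$ for which $q|\theta|\mathsf g_j$ lies between two positive constants, the larger of which we may take as small as we wish.

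\underline{Dependence on this layer.} Freeze $\sigma^i$ for all $i\ne j$. Let $\Sigma'=\bigoplus_{i\ne j}\Sigma_i$ and $U'=U(1-\Sigma'U)^{-1}$. By \eqref{eq:gamma} and \eqref{eq:alpha},
\[
\|U'_{i'i}-U_{i'i}\|\ll\gamma(i'-i)\sum_{l\ge1}(CqN\alpha)^l=o(\gamma(i'-i)).
\]
The resolvent identity gives
\[
\Xi=\ff+\langle\sw,U'\sv\rangle+\langle\sw,U'_{0j}\Sigma_j(1-U'_{jj}\Sigma_j)^{-1}U'_{j0}\sv\rangle .
\]
Since $\|\Sigma_j\|_*^2\ll N^2\alpha^2\ll\alpha$, Lemma \ref{lem:side}(a) shows that, as a function of $\sigma=\sigma^j$,
\begin{equation}\label{eq:linear}
\Xi=\mathrm{const}+\sum_ea_e\sigma_e+O_*(\mathsf g_j),\qquad a_e=\langle\sw,U'_{0j}\Sigma_e^{\rm odd}U'_{j0}\sv\rangle .
\end{equation}
Up to relative errors $o(1)$ in norm, each of the five factors in $a_e$ is positive and pointwise comparable to its norm on the relevant half-edges. Hence $a_e\asymp \mathsf g_j$, and we may assume that $c\le q|\theta|a_e\le1$.

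Let $\Phi$ be the error term in \eqref{eq:linear}. Then $\|e^{\ii\theta\Phi}\|_*\le e^{|\theta|\|\Phi\|_*}\ll1$. So $e^{\ii\theta\Xi}$ is a linear combination of functions $\phi$ as in Lemma \ref{lem:bns}, with $\vartheta_e=\theta a_e$, whose coefficients have bounded $\ell^1$ norm. For each of these functions the bound in that lemma is at most $\exp(-cN/q^2)=\exp(-cq^8)$.

\underline{Dependence on the other layers.} Take $\pi$ from Lemma \ref{lem:K}(c) with $M=q^2$. The operator $U$ has a factor $K$ on the left, and also one on the right, with bounded cofactors. So $\|U-\pi U\pi\|\ll e^{-M}$. If $U$ is replaced by $\pi U\pi$, then \eqref{eq:Xi} involves only $\pi\Sigma_i\pi$, $\pi\sv$, $\pi\sw$ and $\ff$. For each layer these are $O(M^2)$ real numbers of size at most $q^C$.

Round these numbers to multiples of $e^{-M}$. This partitions the possible values of each $\sigma^i$ into $\exp(O(M^3))$ classes. Fix a representative of each class. Replacing every $\sigma^i$ with $i\ne j$ by its representative changes $\Xi$ by at most $q^Ce^{-M}$.

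Now split $\E\,e^{\ii\theta\Xi}$ according to the classes of the $\sigma^i$ with $i\ne j$, and make this replacement in each term. There are $\exp(O(q^7))$ terms. In each, the other layers are frozen, and they enter the expectation only through indicator functions $g_i(\sigma^i)$. Lemma \ref{lem:bns} therefore gives
\[
|\E\,e^{\ii\theta\Xi}|\ll\exp(Cq^7-cq^8)+\Theta q^Ce^{-q^2}.
\]
This proves the proposition for large $n$.
\end{proof}

\begin{prop}\label{prop:hit}
There is $\zeta\in\F_q^N$ with $|\Xi|\le6q^2/\Theta$.
\end{prop}

\begin{proof}
Suppose not. Add to $\Xi$ the sum of $q^2$ independent variables, each uniform on $[-3/\Theta,3/\Theta]$, and let $p$ be the density of the result. Then $p$ vanishes near $0$. Its Fourier transform is at most $e^{-q^2/2}$ in modulus for $1\le|\theta|\le\Theta$, and at most $(\Theta/3|\theta|)^{q^2}$ beyond.

Write $p=p_0+p_1$, where $p_0$ contains the frequencies $|\theta|\le1$. Put $l_0=\lfloor\sqrt q\rfloor$. For $l\le l_0$, Fourier inversion gives
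\[
|p_0^{(l)}|\le1,\qquad|p_1^{(l)}|\ll\Theta^{l+1}e^{-q^2/2}\le e^{-q^2/3}.
\]
Also $p_0^{(l)}(0)=-p_1^{(l)}(0)$. By Taylor's theorem for $p_0$, on the interval $[-C-1,C+1]$ we have
\[
p\ll e^{-q^2/3}+\frac{(C+1)^{l_0}}{l_0!}.
\]
This decays faster than any power of $q$. But by \eqref{eq:mass}, the integral of $p$ over that interval is at least $q^{-C}$.
\end{proof}

\section{Proof of Theorems \ref{thm:covers} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Passing to the fixed cover in \eqref{eq:standing} affects only the constant $c$. Given $d$, take $n=\lfloor\sqrt d\rfloor$. Let $Y=Y(\nu,\zeta)$, with $\zeta$ from Proposition \ref{prop:hit}. Its degree is at most $q(n+q^C)\le d$.

The solution $u$ of \eqref{eq:system} has $|F-1|\le e^{-cq}$ and $\|u\|\ge n|F|/\|w\|$. Therefore
\[
\frac{\|u-B_Zu\|}{\|u\|}\le\frac{|1-F|\,\|v\|\,\|w\|}{n|F|}\le n^{o(1)}e^{-cq}.
\]
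Recall that $q\asymp n^\epsilon$. By Lemma \ref{lem:ihara}(b), $Y$ has an eigenvalue within $\exp(-d^{c})$ of $\lambda$. By \eqref{eq:finalgap}, this eigenvalue and a simple eigenvalue $0$ make up the whole spectrum of $Y$ below $\lambda+\delta$. So $Y$ is connected, and this eigenvalue is $\lambda_1(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For subgroups of $\PSL_2(\Z)$, apply Theorem \ref{thm:covers} to $X=\Gamma(2)\backslash\HH$, which has $\lambda_1=\frac14$ \cite{Hux}. For closed surfaces, apply it to the Bolza surface, which is arithmetic and has $\lambda_1>3$ (see \cite{SU} and \cite[\S2.1]{HP}). In both cases take $d=\lfloor A/\mathrm{area}(X)\rfloor$.
\end{proof}

\appendix

\section{Cut systems and base graphs}

\begin{prop}\label{prop:cut}
Let $X$ be as in Theorem \ref{thm:covers}, and let $\mu_*<\min(\lambda_1(X),\frac14)$. Then $X$ has a connected finite cover $X_0$ with $\lambda_1(X_0)>\mu_*$ that carries a cut system with $\lambda_0(\T)>\mu_*$.
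\end{prop}

\begin{proof}
\underline{Case 1.} $X$ is closed, of genus $g$. We take $X_0=X$. By \cite[Prop.~4.2]{HP}, a planar hyperbolic surface without cusps and with systole at least $\ell$ has
\[
\lambda_0\ge\frac14\left(1-\frac{2\pi}{\ell+2\pi}\right)^2 .
\]
So it suffices to make $\T$ planar with arbitrarily large systole.

The group $\pi_1(X)$ is fully residually free \cite{Bau1,Bau2}. Hence some homomorphism to a free group kills none of the finitely many closed geodesics of length at most $\ell$. Following Jaco \cite{Jac}, represent it by a map to a bouquet of circles, and take the preimage of one regular point on each circle. Choose a pants decomposition disjoint from this preimage. All its curves are killed. The $g$ curves dual to the edges outside a spanning tree of its dual graph have connected planar complement. For the corresponding cut system, $\T$ is planar and $\pi_1(\T)$ is the normal closure of these curves. So $\pi_1(\T)$ is killed too, and $\T$ has systole at least $\ell$.

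\underline{Case 2.} $X$ has cusps. Brooks \cite[Thm.~2.1]{Bro} proved that for each $\e>0$ there is $\ell$ with the following property. If the cusps of $X_0$ have disjoint embedded horoball neighbourhoods of boundary length $\ell$, then the conformal compactification $\bar X_0$ is hyperbolic, and outside these neighbourhoods the two hyperbolic metrics agree up to a factor $1+\e$.

Fix $\ell'$ much larger than $\ell$. By Hide and Magee \cite{HM}, a uniformly random cover of $X$ of large degree has no new spectrum in $[0,\mu_*]$, with probability tending to one. The numbers of short cycles in its Schreier graph are asymptotically independent Poisson variables \cite{DJPP}. So the girth exceeds any given constant with probability bounded away from zero. Hence there is a connected cover $X_0$ with $\lambda_1(X_0)>\mu_*$, in which all the lifts of fixed cusp neighbourhoods of $X$ have boundary length at least $\ell'$.

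By Case 1, $\bar X_0$ has a cut system whose tree cover $\bar\T$ satisfies $\lambda_0(\bar\T)>\frac14-\e$. Move its curves off the punctures and straighten them in $X_0$. Then $\T$ is conformal to $\bar\T$ with a discrete set removed. Apply the IMS formula on $\T$, with cutoffs that vary between the horocycles of lengths $\ell$ and $\ell'$. The part supported in the cusps has Rayleigh quotient at least $\frac14$. The other part has quotient at least $\lambda_0(\bar\T)/(1+\e)$, since the Dirichlet energy is conformally invariant. Thus
\[
\lambda_0(\T)\ge\frac{1/4-\e}{1+\e}-O\left(\frac1{\log^2(\ell'/\ell)}\right),
\]
with an absolute implied constant. This exceeds $\mu_*$ for suitable $\e$ and $\ell'$.
\end{proof}

Let $\cH^0$ be the space of vectors whose sum over the vertices vanishes for each label. The next proof removes short cycles by switching edges, in the spirit of \cite{Par}.

\begin{prop}\label{prop:base}
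There is $j_0$ such that, for all large $n$, some graph $G$ with $n$ vertices and girth $\gg\log n$ satisfies $\|B_G^{j_0}|_{\cH^0}\|\le\frac12$ for all $\mu\in[0,\mu_*]$.
\end{prop}

\begin{proof}
Haagerup's inequality \cite{Haa} says that convolution by a function supported on the words of length $j$ in a free group has norm at most $j+1$ times the $\ell^2$ norm of the function. With Lemma \ref{lem:K}(b), it gives $\|B^j\|\ll j\rho^j$ on the tree. Choose $j_0$ so that this norm is at most $\frac1{10}$.

Let $G_0$ be the graph defined by $g$ independent uniform permutations of $n$ points. By Bordenave and Collins \cite{BC}, the norm on mean-zero vectors of any fixed polynomial in these permutations, with matrix coefficients, converges in probability to its norm in the regular representation. Our coefficients are compact and continuous in $\mu$. So with probability tending to one, $\|B_{G_0}^{j_0}|_{\cH^0}\|\le\frac19$ for all $\mu$.

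Let $a=\lfloor c\log n\rfloor$ with $c$ small. The expected number of cycles of length at most $a$ is $n^{O(c)}$. The expected number of connected subgraphs with two cycles and $O(a)$ edges is $n^{O(c)-1}$. So we may also assume that there are at most $n^{1/4}$ cycles of length at most $a$, at mutual distances greater than $10a$.

Choose an edge on each such cycle. Choose for it a partner edge with the same label, at distance greater than $10a$ from all these cycles and from the other partners. Exchange the heads of each edge and its partner, and call the result $G$. Near each exchange, three disjoint trees are now joined by two edges into one tree. So $G$ has girth greater than $a$.

The difference $B_G^{j_0}-B_{G_0}^{j_0}$ equals its compression to the $j_0$-neighbourhood $D$ of the endpoints of the altered edges. The compression of $B_G^{j_0}$ involves only walks in a forest, so it has norm at most $\frac1{10}$. The compression of $B_{G_0}^{j_0}$ has norm at most $\frac19+O(|D|/n)$. Hence $\|B_G^{j_0}|_{\cH^0}\|\le\frac19+\frac1{10}+\frac19+o(1)\le\frac12$.
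\end{proof}

\end{document}
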